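\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Finite covers and jump loci without formality]
{Finite covers, characteristic varieties, and multinets, without formality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dimca and Papadima proved that a finite Galois cover of a $1$-formal space, with
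trivial monodromy on $H^1$, induces a bijection between the components through
the origin of the degree $1$ characteristic varieties. We give an elementary proof,
by semicontinuity of the rank of a matrix. It needs neither formality nor the Galois
property. We also give a direct proof of their theorem on reduced multinets and
Milnor fibers.
\end{abstract}

\maketitle

\section{Introduction and statement of results} \label{sec:intro}

The Milnor fiber $F=\{Q=1\}$ of a reduced homogeneous polynomial $Q$ of degree $d$
is a cyclic cover of the projective complement $M=\{Q\ne 0\}$. The deck group is
generated by the monodromy $h$, which is multiplication by $\exp(2\pi\sqrt{-1}/d)$.
The two main theorems of Dimca and Papadima in \cite{DP} describe how the action of
$h$ on $H^1(F)$ is reflected in the cohomology of rank one local systems. The first
of them holds for general finite Galois covers. The purpose of this note is to prove
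both by elementary means.

Throughout, spaces are connected CW-complexes with finite $1$-skeleton, up to
homotopy, and the default coefficients are $\C$. Rank one local systems on $X$ form
the algebraic group $\T(X)=\Hom(\pi_1(X),\C^*)$. Its identity component $\T^0(X)$ is a
torus with Lie algebra $H^1(X)$. For $m\ge 1$, consider the {\em characteristic variety}
\[
\V_m(X)=\{\LL\in\T(X)\mid \dim H^1(X,\LL)\ge m\}.
\]
An irreducible component is called {\em non-translated} if it contains $1$. Such a
component lies in $\T^0(X)$.

\subsection{} \label{ss11}

For a Galois cover $p:F\to M$ with finite group $C$, transfer identifies $H^1(M)$
with $H^1(F)^C$. So $C$ acts trivially on $H^1(F)$ exactly when $b_1(F)=b_1(M)$.
The following statement therefore contains the main theorem on covers,
\cite[Theorem 2.8]{DP}, where $p$ is assumed Galois and $M$ is assumed $1$-formal.

\begin{thm} \label{thma}
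Let $p:F\to M$ be a finite cover with $b_1(F)=b_1(M)$.
\begin{enumerate}
\item[(i)] The homomorphism $p^*:\T^0(M)\to\T^0(F)$ is onto and has finite kernel.
\item[(ii)] For every $m\ge 1$, the assignment $W\mapsto p^*(W)$ is a bijection from
the non-translated components of $\V_m(M)$ to those of $\V_m(F)$.
\item[(iii)] $F$ is $1$-formal if and only if $M$ is.
\end{enumerate}
\end{thm}

The substance is in (ii). The proof in \cite{DP} compares the resonance varieties of
the two spaces, transfers $1$-formality from $M$ to $F$, and applies to each space the
tangent cone theorem of \cite{DPS}, which rests on Malcev completions. Suciu
\cite[Theorem 1.1]{S} builds on \cite{DP} and sharpens the result for Milnor fibers of
multi-arrangements. The later theorem \cite[Theorem B]{DP2} describes the germs at $1$
of characteristic varieties for any space with a finite model, through the
deformation theory of flat connections.

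Our proof of (ii) uses no models, cup products, or structure theorems for jump loci.
The difference between the twisted cohomology of $F$ and that of $M$ is itself a
twisted cohomology group of $M$. It vanishes at $1$ by hypothesis, and hence near $1$.
The same vanishing shows that $p^*$ cannot identify two components through $1$.

The closest earlier argument that we know is due to Budur and Wang. In the proof of
\cite[Proposition 3.1]{BW}, they combine the splitting of a direct image with
semicontinuity, to show that a cyclic cover sends a component of a jump locus to a
component of a jump locus of possibly greater depth. We use the same two tools. The
splitting is a standard form of Shapiro's lemma; see \cite[\S 2]{LS} for a recent use
with jump loci. What we add are Steps 1 and 2 in Section \ref{sec:two}, which turn
these tools into a bijection at each fixed depth. The easy parts (i) and (iii) are
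obtained as in \cite{DP}.

\subsection{} \label{ss12}

Now let $Q$ be the reduced equation of an arrangement of $d$ lines in $\PP^2$, and
suppose that
\begin{equation} \label{eq:pencil}
Q=Q_1\cdots Q_k,\quad k\ge 3,\quad \deg Q_j=d/k,\quad
\dim\langle Q_1,\dots,Q_k\rangle=2.
\end{equation}
Then $f=(Q_1:Q_2)$ maps $M$ to the complement $S$ of $k$ points in $\PP^1$. By Falk
and Yuzvinsky \cite{FY}, the classes of a {\em reduced multinet} give a factorization
\eqref{eq:pencil} for which $f$ has connected generic fiber. The component of
$\V_1(M)$ associated to the multinet is, by definition, $W=f^*(\T(S))$. The second main
theorem of \cite{DP} is thus contained in the next statement.

\begin{thm} \label{thmb}
Assume \eqref{eq:pencil}, and set $W=f^*(\T(S))$.
\begin{enumerate}
\item[(i)] The torus $p^*(W)$ is strictly contained in a non-translated component $W'$
of $\V_1(F)$, with $\dim W'\ge (k-1)^2$.
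\item[(ii)] Each $k$-th root of unity is an eigenvalue of $h^*$ on $H^1(F)$, with
multiplicity at least $k-2$. In particular, $h^*$ is not the identity.
\end{enumerate}
\end{thm}

We prove this in Section \ref{sec:three}. We keep the key construction of \cite{DP},
a map from $F$ to the Milnor fiber of $k$ concurrent lines, and read off both claims
from a finite graph. Stein factorization, Arapura's theorem and the isotropic subspace
theorem, all used in \cite{DP}, are not needed for this. For a later treatment of the
eigenvalues, see \cite[Theorem 8.3]{PS1}. We end by recovering the supplementary
statement on admissible maps from \cite[Theorem 3.1]{DP}.

\section{Finite covers} \label{sec:two}

We first recall the standard semicontinuity property. For $\E=\C$, it says that the
sets $\V_m(X)$ are closed.

\begin{lem} \label{lem:semi}
For a local system $\E$ of finite rank on $X$, the function
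$\LL\mapsto\dim H^1(X,\LL\otimes\E)$ is upper semicontinuous on $\T(X)$, in the
Zariski topology.
\end{lem}

\begin{proof}
In the cellular cochain complex with coefficients in $\LL\otimes\E$, the space $C^1$
has fixed finite dimension, and the differentials are matrices of regular functions
of $\LL$. Our function equals $\dim C^1-\rank\delta^0-\rank\delta^1$. Each rank is the
largest size of a non-zero minor, even if $\delta^1$ has infinitely many rows, and so
is lower semicontinuous.
\end{proof}

The following definition is needed only for part (iii). A map of commutative
differential graded algebras is a {\em $1$-equivalence} if it is bijective on $H^0$ and
$H^1$ and injective on $H^2$. A space $X$ is {\em $1$-formal} if a zigzag of
$1$-equivalences joins Sullivan's algebra $\Omega_{PL}(X)$ to $(H^*(X),0)$.

\begin{proof}[Proof of Theorem \ref{thma}]
The local system $p_*\C$ consists of the functions on the fibers of $p$. Write
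$p_*\C=\C\oplus\E$, where $\E$ consists of the functions with sum zero. For
$\LL\in\T(M)$ we have $p_*p^*\LL=\LL\otimes p_*\C$, and therefore
\begin{equation} \label{eq:split}
H^i(F,p^*\LL)=H^i(M,\LL)\oplus H^i(M,\LL\otimes\E),
\end{equation}
where $p^*$ is the inclusion of the first summand. Taking $\LL=1$, we see that
$p^*:H^i(M)\to H^i(F)$ is always injective. By hypothesis it is bijective for $i\le 1$,
and
\begin{equation} \label{eq:van}
H^1(M,\E)=0.
\end{equation}

The homomorphism of tori $\varphi=p^*:\T^0(M)\to\T^0(F)$ thus has bijective
differential, which gives (i). The maps $\Omega_{PL}(M)\to\Omega_{PL}(F)$ and
$(H^*(M),0)\to(H^*(F),0)$ are $1$-equivalences, which gives (iii).

For (ii), set
\[
N=\ker\varphi,\qquad Y=\V_m(M)\cap\T^0(M),\qquad Z=\V_m(F)\cap\T^0(F).
\]

\smallskip
\noindent{\em Step 1: $Y$ and $\varphi^{-1}(Z)$ have the same components through $1$.}
By Lemma \ref{lem:semi} and \eqref{eq:van}, the set
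$U=\{\LL\in\T^0(M)\mid H^1(M,\LL\otimes\E)=0\}$ is a Zariski open neighborhood of $1$.
By \eqref{eq:split}, $Y\cap U=\varphi^{-1}(Z)\cap U$. Now take the closures of the
components through $1$ of this set.

\smallskip
\noindent{\em Step 2: $Y\cap N\subseteq\{1\}$.}
Let $\LL\in N$, $\LL\ne 1$. Then $\LL$ is a direct summand of
$p_*p^*\LL\cong p_*\C=\C\oplus\E$. This local system has finite monodromy, so it is
semisimple, and $\LL$ must be a direct summand of $\E$. By \eqref{eq:van},
$H^1(M,\LL)=0$.

\smallskip
\noindent{\em Step 3: passing to the quotient by $N$.}
The finite group $N$ permutes the components $W$ of $\varphi^{-1}(Z)$ by translation.
Since $\varphi$ is finite and onto, the sets $\varphi(W)$ are closed, irreducible, and
cover $Z$. If $\varphi(W_1)\subseteq\varphi(W_2)$, then
$W_1\subseteq\bigcup_{\kappa\in N}\kappa W_2$, so $W_1=\kappa W_2$ for some $\kappa$.
Hence $\varphi$ gives a bijection from the $N$-orbits of components of $\varphi^{-1}(Z)$
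to the components of $Z$.

A component $\varphi(W)$ contains $1$ exactly when $W$ meets $N$, that is, when some
member of the orbit of $W$ contains $1$. This member is unique. Indeed, if $W$ and
$\kappa W$ both contain $1$, then $\kappa\in\kappa W\subseteq Y$ by Step 1, so
$\kappa=1$ by Step 2. Thus the components of $Z$ through $1$ correspond bijectively to
those of $\varphi^{-1}(Z)$ through $1$, and Step 1 gives (ii).
\end{proof}

\begin{rk} \label{rk:sharp}
The hypothesis on $b_1$ is necessary for (ii). If $b_1(F)>b_1(M)$ and $m=b_1(F)$, then
$1$ belongs to $\V_m(F)$ but not to $\V_m(M)$.

The proof also works in higher degree. Suppose in addition that $M$ has finite
$i$-skeleton and $b_i(F)=b_i(M)$. Replacing $H^1$ by $H^i$ in Lemma \ref{lem:semi},
in \eqref{eq:van} and in the three steps, we obtain (ii) for the jump loci of $H^i$.
\end{rk}

Theorem \ref{thma} applies to spaces whose non-translated components are not tori.
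Here is an example, of the kind considered in \cite[\S 4]{PS2}.

\begin{ex} \label{ex:nonformal}
Let $M$ be the $2$-complex of the presentation
\[
\langle x,y\mid (xcx^{-1})(ycy^{-1})c^{-2}\rangle,\qquad c=xyx^{-1}y^{-1}.
\]
At the character $(s,t)\in\T(M)=(\C^*)^2$, the Fox derivatives of the relator form
the vector $(s+t-2)(1-t,\,s-1)$. Hence $\V_1(M)=\{s+t=2\}$. This curve passes through
$1$ and is not a subtorus, so $M$ is not $1$-formal, by \cite{DPS}. Its only point of
finite order is $1$. For any finite abelian cover of $M$, the local system $\E$ is a
sum of non-trivial characters of finite order. So \eqref{eq:van} holds, and Theorem
\ref{thma} applies.
\end{ex}

\section{Reduced multinets} \label{sec:three}

We need one standard fact on maps to curves, and include its proof.

\begin{lem} \label{lem:curve}
Let $g:X\to H$ be a non-constant regular map from a smooth connected quasi-projective
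variety to a smooth connected affine curve, with $b=b_1(H)\ge 2$. Then
$g^*:H^1(H)\to H^1(X)$ is injective, and $g^*(\T(H))$ is a $b$-dimensional subtorus
contained in $\V_1(X)$.
\end{lem}

\begin{proof}
Choose a smooth, connected, locally closed curve $D\subseteq X$ on which $g$ is not
constant. Over the complement $H^\circ$ of a finite subset of $H$, the map $g|_D$ is a
finite cover, and $\pi_1(H^\circ)\to\pi_1(H)$ is onto. So the image $\Gamma$ of
$\pi_1(X)$ has finite index in the free group $\pi_1(H)$. In particular, $\Gamma$ is
free of rank $r\ge b$.

A homomorphism $\pi_1(H)\to\C$ that vanishes on $\Gamma$ is zero. Thus $g^*$ is
injective on $H^1$, and the image of $\T(H)=(\C^*)^b$ has dimension $b$. For
$\LL\in\T(H)$, the group $H^1(\Gamma,\LL)$ is the cokernel of a linear map
$\C\to\C^r$, so it is non-zero. It embeds in $H^1(X,g^*\LL)$, because inflation along
the surjection $\pi_1(X)\to\Gamma$ is injective in degree $1$.
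\end{proof}

\begin{proof}[Proof of Theorem \ref{thmb}]
Write $Q_j=\alpha_jQ_1+\beta_jQ_2$, and set $P(u,v)=\prod_{j=1}^k(\alpha_ju+\beta_jv)$.
Since $Q$ is reduced, no two factors of $P$ are proportional. We have
$S=\{P\ne0\}\subset\PP^1$. Let $H=\{P=1\}\subset\C^2$. The projection $q:H\to S$ is a
cyclic $k$-fold cover, whose deck group is generated by the multiplication $\tau$ by
$\exp(2\pi\sqrt{-1}/k)$. It is connected, since a loop around a simple zero of $P$
permutes the sheets cyclically. Likewise, $F$ is connected. As $P(Q_1,Q_2)=Q$, we get
the non-constant map of \cite{DP},
\[
g=(Q_1,Q_2):F\to H,\qquad q\circ g=f\circ p,\qquad g\circ h=\tau\circ g.
\]

The curve $S$ deformation retracts onto a wedge of $k-1$ circles. So $H$ deformation
retracts equivariantly onto a connected graph with one free orbit of vertices and $k-1$
free orbits of edges. It follows that
\[
b_1(H)=k(k-1)-k+1=(k-1)^2.
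\]
By Lemma \ref{lem:curve}, the torus $g^*(\T(H))$ lies in a non-translated component
$W'$ of $\V_1(F)$, with $\dim W'\ge(k-1)^2$. This component contains
$p^*(W)=g^*q^*(\T(S))$, whose dimension is at most $k-1<(k-1)^2$. This proves (i).

If $\lambda^k=1$, the $\lambda$-eigenspace of $\tau^*$ on the cochain complex of the
graph has the form $\C\to\C^{k-1}$. So the $\lambda$-eigenspace in $H^1(H)$ has
dimension at least $k-2$. The equivariant injection $g^*:H^1(H)\to H^1(F)$ gives (ii).
\end{proof}

For completeness, we derive the remaining assertion of \cite[Theorem 3.1]{DP}. A
regular map onto a smooth curve is {\em admissible} if its generic fiber is connected.
The map below is the Stein factorization used in \cite{DP}. Taking invariants under
the deck group replaces the appeal there to maximal isotropic subspaces.

\begin{prop} \label{prop:adm}
Assume \eqref{eq:pencil}, and suppose that $f$ has connected generic fiber. Then
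$I=f^*H^1(S)$ has dimension $k-1$, and there is an admissible map $f':F\to S'$, with
$\chi(S')<0$, such that $J=f'^*H^1(S')$ satisfies
\[
\dim J\ge(k-1)^2,\qquad J\cap p^*H^1(M)=p^*I.
\]
\end{prop}

\begin{proof}
Lemma \ref{lem:curve} gives $\dim I=k-1$. Let $K$ be the algebraic closure of $\C(S)$
in $\C(F)$, and let $S'$ be the normalization of $S$ in $K$, a smooth affine curve.
Since $F$ is normal, $f\circ p$ factors through a map $f':F\to S'$, which has connected
generic fiber. The group $C=\langle h\rangle$ preserves $K$, so it acts on $S'$, and
$f'$ is equivariant. By the assumption on $f$, we have $K^C=K\cap\C(M)=\C(S)$. Hence
$S'/C=S$.

A member of the pencil other than $Q_1,\dots,Q_k$ meets the arrangement only in the
finitely many base points, so $f$ is onto. The image of $f'$ is then $C$-invariant and
meets every orbit, so $f'$ is onto.

Since $H$ is finite over $S$, the map $g$ factors through $f'$. Therefore
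$J\supseteq g^*H^1(H)$, which gives $b_1(S')\ge\dim J\ge(k-1)^2$ and $\chi(S')<0$.
Finally, taking $C$-invariants is exact, so
\[
J\cap p^*H^1(M)=J^C=f'^*\bigl(H^1(S')^C\bigr)=p^*f^*H^1(S). \qedhere
\]
\end{proof}

\begin{rk}
By Arapura \cite[Proposition V.1.7]{A}, an admissible map $f':F\to S'$ with
$\chi(S')<0$ yields the irreducible component $f'^*(\T(S'))$ of $\V_1(F)$. So in the
setting of Proposition \ref{prop:adm}, one may choose $W'$ with tangent space $J$ at
$1$, as in \cite[Corollary 3.2]{DP}. This identification is our only use of \cite{A}.
\end{rk}

\end{document}
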